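\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Random Boolean interpolation matrices]{Random Boolean interpolation matrices are singular mainly through repeated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge2$ and let $N=\sum_{j\le d}\binom nj$. Let $V_n$ be the $N$ by $N$ matrix obtained by evaluating the multilinear monomials of degree at most $d$ at $N$ independent uniform points of $\{0,1\}^n$. We show that $V_n$ is singular with probability $\bigl(\binom N2+O(n)\bigr)2^{-n}$, which is asymptotically the probability that two of the points coincide. This settles the higher degree form of the singularity problem for Bernoulli matrices. The proof combines Littlewood--Offord estimates modulo powers of two, obtained by decoupling, with the Szemer\'edi--Trotter theorem.
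\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be an $n$ by $n$ matrix of independent uniform signs. It is singular whenever two rows or two columns agree up to sign. The classical singularity problem asks whether anything else matters.

\begin{question}\label{q:linear}
Do these coincidences account asymptotically for the probability that $B_n$ is singular?
\end{question}

Koml\'os \cite{Kom} proved that this probability tends to zero. Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that it is exponentially small, and Tikhomirov \cite{Tik} showed that it equals $(1/2+o(1))^n$. A positive answer to Question \ref{q:linear} was recently given by Hu, Song and Wu \cite{HSW}, with error term $O(n^{1+\varepsilon}2^{-n})$.

The matrix $B_n$ governs interpolation by linear forms at random vertices of the cube. Now fix $d\ge2$ and consider polynomials of degree $d$ instead. Put
$$N:=\sum_{j=0}^d\binom nj,\qquad \phi(x):=\Bigl(\prod_{i\in I}x_i\Bigr)_{I\subseteq\{1,\dots,n\},\ |I|\le d}\in\{0,1\}^N .$$
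Let $X_1,X_2,\dots$ be independent uniform points of $\{0,1\}^n$, and let $V_n$ be the matrix with rows $\phi(X_1),\dots,\phi(X_N)$. Using $\{-1,1\}^n$ instead only changes the basis of the space of polynomials. A repeated point makes $V_n$ singular.

\begin{question}\label{q:main}
Do repeated points account asymptotically for the probability that $V_n$ is singular?
\end{question}

The vectors $\phi(X_i)$ arise in the study of Reed--Muller codes, polynomial threshold functions and random symmetric tensors. Abbe, Shpilka and Wigderson \cite{ASW} proved that $(1-o(1))N$ of them are linearly independent with probability $1-o(1)$. Baldi and Vershynin \cite{BV} proved that the span of $(1-o(1))N$ of them typically contains no other vector $\phi(x)$. The square case was reached by Luh \cite{Luh}, who showed that $V_n$ is non-singular with probability $1-o(1)$. To our knowledge, even the exponential rate of the singularity probability has not been determined for any $d\ge2$. The methods used for $B_n$ rely on independent entries, whereas a row of $V_n$ has order $n^d$ entries and only $n$ random bits.

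We answer Question \ref{q:main} in every degree.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$,
$$\Prob(V_n\text{ is singular})=\left(\binom N2+O(n)\right)2^{-n}.$$
In other words, the proportion of $N$-element subsets of $\{0,1\}^n$ on which interpolation by multilinear polynomials of degree at most $d$ is not uniquely solvable is $O(n2^{-n})$.
\end{theorem}

\begin{remark}
The relative error is $O(n^{1-2d})$. The proof also extends the theorem of Baldi and Vershynin to $N-2$ points, and gives the exponential rate for every fixed corank; see Section \ref{sec:further}.
\end{remark}

Section \ref{sec:strategy} reduces the theorem to three lemmas. One of them is geometric and is proved in Section \ref{sec:triples}. The other two are proved in Section \ref{sec:lemmas}, using estimates developed in Section \ref{sec:LO}. Sections \ref{sec:further} and \ref{sec:open} contain further results and open questions.

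\medskip
\noindent{\bf Notation.} The degree $d$ is fixed and $n$ is large. Implicit constants, and positive constants $c$ that may change from line to line, can depend on $d$ and on other parameters declared fixed. Points of the cube are called \emph{dependent} if their images under $\phi$ are linearly dependent over $\R$, and their \emph{rank} is defined in the same way. We write $\chi(u)=e^{2\pi iu}$, and $\|u\|$ for the distance from $u$ to the nearest integer.

\section{The strategy and three lemmas}\label{sec:strategy}

As in \cite{RV,Tik}, we first show that a hyperplane containing almost all the rows is very unlikely to contain a new row. Those papers discretize the real unit sphere. We work modulo powers of two, where there are no rounding errors and no bound on the norm of the matrix is needed. This step gives the bound $(1/2+o(1))^n$.

To reach the exact asymptotic we factor out all rows but three. A linear dependency then becomes a collinear triple in the real projective plane. The Szemer\'edi--Trotter theorem makes such triples rare, unless many points of the cube have the same projection. A coincidence of projections is a dependency among only $N-1$ points. Since a typical dependency uses almost all the rows, this is much less likely than a dependency among $N$ points, and we obtain an inequality that can be solved for the unknown probability.

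Set
\begin{equation}\label{eq:t}
t:=\Bigl\lceil\frac{3n}{\log_2N}\Bigr\rceil,\qquad L:=N-t .
\end{equation}
Then $t\to\infty$ and $8^n\le N^t\le N8^n$. As $d\ge2$, we also have $nt=o(N)$. The first two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:zeros}
Fix $0<\delta<1/2$. With probability at least $1-e^{-cN}$, every non-zero real multilinear polynomial of degree at most $d$ that vanishes at $X_1,\dots,X_L$ has at most $2^{\delta n}$ zeros in $\{0,1\}^n$.
\end{lemma}

\begin{lemma}\label{lem:support}
The probability that $X_1,\dots,X_N$ are distinct and some $L$ of them are dependent is $O(N^44^{-n})$.
\end{lemma}

The third lemma, proved in Section \ref{sec:triples}, is deterministic.

\begin{lemma}\label{lem:triples}
Let $S\ge M\ge2$. Give finitely many points $P$ of the real projective plane positive integer weights $w(P)$, with $\sum w(P)\le M$ and $\sum w(P)^2\le S$. Suppose that every line has total weight at most $M^{1/4}$. Then
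$$\sum_{\substack{P,P',P''\ \mathrm{distinct}\\ \mathrm{and\ collinear}}}w(P)w(P')w(P'')=O(MS\log M).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming the lemmas]
Fix $k\ge1$ and $\ell\ge0$. If $N+\ell$ points have rank at most $N-k$, then some $k+\ell$ of their images lie in the span of the other $N-k$. That span is a proper subspace, and $N-k\ge L$. Lemma \ref{lem:zeros} therefore gives
\begin{equation}\label{eq:corank}
\Prob\bigl(\operatorname{rank}(X_1,\dots,X_{N+\ell})\le N-k\bigr)\le\binom{N+\ell}{k+\ell}\bigl(2^{-(1-\delta)(k+\ell)n}+e^{-cN}\bigr).
\end{equation}
Take $\delta=1/4$. Let $\Delta$ be the probability that $V_n$ has rank at most $N-2$ or that the event in Lemma \ref{lem:support} occurs. Then $\Delta=O(N^22^{-3n/2})$.

Let $p_r$ be the probability that $X_1,\dots,X_r$ are distinct and dependent. Let $\mathcal C$ be the event that $X_1,\dots,X_N$ are distinct, have rank $N-1$, and include no $L$ dependent points. Put $a=\Prob(\mathcal C)$, so that $p_N\le a+\Delta$.

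On $\mathcal C$ the rows satisfy a unique linear relation up to scaling, and fewer than $t$ of its coefficients vanish. By symmetry, any specified coefficient vanishes with conditional probability at most $t/N$. We use this twice.

First, suppose that $X_1,\dots,X_{N-1}$ are distinct and dependent. If $X_N$ repeats one of them, then $V_n$ has rank at most $N-2$. So, outside the event counted by $\Delta$, the event $\mathcal C$ holds and the last coefficient vanishes. Hence
\begin{equation}\label{eq:down}
p_{N-1}\le\frac tN\,a+\Delta .
\end{equation}

Second, with probability at least $(1-3t/N)a\ge a/2$, the event $\mathcal C$ holds and the last three coefficients are non-zero. In that case $X_1,\dots,X_{N-3}$ have rank $N-3$, and the last three rows give three distinct collinear points in the projective plane of
$$\R^N/\operatorname{span}\bigl(\phi(X_1),\dots,\phi(X_{N-3})\bigr).$$

Condition on values of $X_1,\dots,X_{N-3}$ that have rank $N-3$ and satisfy the conclusion of Lemma \ref{lem:zeros}. Let $w(P)$ be the number of $x\in\{0,1\}^n$ for which the image of $\phi(x)$ in the quotient is non-zero and represents $P$. Put $M=2^n$. A projective line comes from a hyperplane of $\R^N$ containing the first $L$ rows, so its weight is at most $M^{1/4}$. Let $Y=\sum_Pw(P)(w(P)-1)$. By Lemma \ref{lem:triples} with $S=M+Y$, the last three rows give distinct collinear points with conditional probability
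$$O\bigl(n(M^{-1}+YM^{-2})\bigr).$$

Each ordered pair counted by $Y$, together with $X_1,\dots,X_{N-3}$, forms $N-1$ distinct dependent points. The integral of $YM^{-2}$ over the conditioned values is thus at most $p_{N-1}$. Using \eqref{eq:down}, we get
$$a=O\bigl(n2^{-n}+np_{N-1}\bigr)=O\Bigl(n2^{-n}+\frac{nt}N\,a\Bigr).$$
Since $nt=o(N)$, it follows that $a=O(n2^{-n})$. Consequently
\begin{equation}\label{eq:final}
p_N=O(n2^{-n}),\qquad p_{N-1}=O\Bigl(\frac{n^{2-d}}{\log n}\,2^{-n}\Bigr).
\end{equation}
Finally, two of $X_1,\dots,X_N$ coincide with probability $\binom N22^{-n}+O(N^44^{-n})$.
\end{proof}

\section{Proof of Lemma \ref{lem:triples}}\label{sec:triples}

We use the Szemer\'edi--Trotter theorem \cite{ST} in the following form: for $b\ge2$, the number of lines containing at least $b$ points of a set of at most $\nu$ points in the real projective plane is $O(\nu^2/b^3+\nu/b)$. Its use for counting collinear triples is standard (see \cite{ER}). The point here is to allow weights while losing only one logarithm, which matters when $d=2$.

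For integers $i\ge0$ with $2^i\le M^{1/4}$, put
$$A_i=\{P:w(P)\ge2^i\},\qquad \nu_i=\min(M2^{-i},S4^{-i}).$$
Then $|A_i|\le\nu_i$ and $\nu_i\ge M^{1/2}$. No line contains more than $M^{1/4}\le\nu_i^{1/2}$ of the points. So for every $b\ge2$, there are $O(\nu_i^2/b^3)$ lines containing at least $b$ points of $A_i$.

For a line $\ell$, let $a_i(\ell)=|A_i\cap\ell|$ if this number is at least $2$, and $a_i(\ell)=0$ otherwise. Summing over dyadic values of $b$ gives
\begin{equation}\label{eq:cubes}
\sum_\ell a_i(\ell)^3=O(\nu_i^2\log M).
\end{equation}
At most $2\nu_j/b$ lines through a given point contain $b$ or more points of $A_j$. Therefore
\begin{equation}\label{eq:squares}
\sum_{\ell\cap A_i\ne\emptyset}a_j(\ell)^2=O\Bigl(\sum_{b=2,4,8,\dots}\min(\nu_j^2/b,\ \nu_i\nu_jb)\Bigr)=O(\nu_i^{1/2}\nu_j^{3/2}).
\end{equation}

Let $i\ge j\ge k$, so that $A_i\subseteq A_j\subseteq A_k$. Let $T_{ijk}$ count the collinear triples of distinct points in $A_i\times A_j\times A_k$. A line containing such a triple has at least two points of $A_j$ and of $A_k$. We separate the lines with exactly one point of $A_i$, and apply H\"older's inequality with \eqref{eq:cubes} and \eqref{eq:squares}:
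\begin{align*}
T_{ijk}&\le\sum_\ell a_i(\ell)a_j(\ell)a_k(\ell)+\sum_{|\ell\cap A_i|=1}a_j(\ell)a_k(\ell)\\
&=O\bigl((\nu_i\nu_j\nu_k)^{2/3}\log M+\nu_i^{1/2}(\nu_j\nu_k)^{3/4}\bigr).
\end{align*}
Since $w\le\sum_i2^i\mathbf 1_{A_i}$, the sum in the lemma is at most $6\sum_{i\ge j\ge k}2^{i+j+k}T_{ijk}$, which is
$$O\Bigl(\Bigl(\sum_i2^i\nu_i^{2/3}\Bigr)^3\log M+\Bigl(\sum_i2^i\nu_i^{1/2}\Bigr)\Bigl(\sum_i2^i\nu_i^{3/4}\Bigr)^2\Bigr).$$
The terms of the first and third sums increase geometrically while $2^i\le S/M$, and decrease geometrically afterwards. These sums are thus $O((MS)^{1/3})$ and $O(M^{1/2}S^{1/4})$. The second sum has $O(\log M)$ terms, each at most $S^{1/2}$. Substituting these bounds proves the lemma. \qed

\section{Littlewood--Offord estimates modulo powers of two}\label{sec:LO}

Let $R_k=\Z/2^k\Z$. Let $\cP_k$ be the set of multilinear polynomials of degree at most $d$ in $n$ variables over $R_k$, so that $|\cP_k|=2^{kN}$. For $q\in\cP_k$ and $j\le k$, write $q_j$ for the reduction of $q$ modulo $2^j$. With $x$ uniform in $\{0,1\}^n$, define
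$$\rho(q)=\Prob_x(q(x)=0),\qquad D(q)=2^k\rho(q),\qquad b(q)=\E_x\chi(q(x)/2^k).$$
In particular $D(q_0)=1$. By orthogonality of characters,
\begin{equation}\label{eq:fourier}
D(q)=\sum_{\theta\in R_k}b(\theta q),\qquad D(q_{k-1})=\sum_{\theta\in R_k\text{ even}}b(\theta q).
\end{equation}

Following Tikhomirov's inversion of randomness \cite{Tik}, we count badly distributed polynomials by making their coefficients random. The first estimate handles one frequency at a time. For $k=1$ it is close to a theorem of Ben-Eliezer, Hod and Lovett \cite{BHL}, but we need uniformity in $k$.

\begin{theorem}\label{thm:bias}
For every $0<\beta<1/2$ there is $\gamma>0$ such that the following holds for all large $n$ and all $k\ge1$. If $q$ is uniform in $\cP_k$, then
$$\Prob_q\bigl(|b(q)|\ge e^{-\gamma n}\bigr)\le(\beta+2^{-k})^{(1-\beta)N}.$$
\end{theorem}

Inserted in \eqref{eq:fourier}, this controls $D(q)$ only while $2^k<e^{\gamma n}$. The second estimate reaches moduli almost as large as the cube.

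\begin{theorem}\label{thm:high}
For every $0<\delta<1/2$ and $0<\alpha<1$ there is $k_*$ such that the following holds for all large $n$ and all $k_*\le j<k\le(1-\delta)n$. If $q$ is uniform in $\cP_k$, then
$$\Prob_q\bigl(D(q)>D(q_j)+1\bigr)\le\alpha^N.$$
\end{theorem}

\subsection{Two preliminary lemmas}

The first lemma consists of crude forms of known bounds on the generalized Hamming weights of Reed--Muller codes \cite{Wei}. We include the short proofs.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(i)] Let $f,j\ge1$, and let $U$ be a $j$-dimensional space of multilinear polynomials over $\F_2$ of degree at most $f$ in at most $n$ variables. The common zeros of $U$ have density at most $(1-2^{-f})^{\lceil j/(fn^{f-1})\rceil}$.
\item[(ii)] Fix $\sigma>0$. If $A\subseteq\{0,1\}^n$ and $|A|\ge2^{\sigma n}$, then $\phi(A)$ has rank at least $cN$ over $\F_2$.
\end{enumerate}
\end{lemma}

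\begin{proof}
(i) We may assume $1\notin U$. In the degree-lexicographic order, $U$ has $j$ distinct leading monomials, none of them constant. Each shares a variable with at most $fn^{f-1}$ of them, itself included. So we can select $g=\lceil j/(fn^{f-1})\rceil$ of them on disjoint sets of variables. On the common zero set $Z$, a multilinear monomial divisible by a selected one equals a sum of smaller multilinear monomials. Hence the functions on $Z$ are spanned by the multilinear monomials divisible by no selected one. These form a proportion at most $(1-2^{-f})^g$ of all multilinear monomials.

(ii) The Sauer--Shelah lemma \cite{Sau,She} states that if $|A|>\sum_{i<r}\binom ni$, then $A$ projects onto $\{0,1\}^I$ for some set $I$ of $r$ coordinates. Here we may take $r\ge cn$. The monomials of degree at most $d$ in these coordinates are linearly independent on $A$.
\end{proof}

The second lemma is a moment argument of the kind used in \cite{BHL}. We shall apply it three times.

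\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $\omega$ be a random element of a finite set $\Omega$, let $\psi:\Omega\to\Z^\ell$, and let $G=R_k^s$. For each $\omega$, let $S_\omega\subseteq G$ have density at most $\kappa$. Let $\lambda>0$, and suppose that
$$\Prob_\omega(\psi(\omega)\bmod2\in W)\le\lambda/2$$
for every subspace $W\subseteq\F_2^\ell$ of dimension less than $r$. If $T:\Z^\ell\to G$ is a uniformly random homomorphism, then
$$\Prob_T\bigl(\Prob_\omega(T\psi(\omega)\in S_\omega)\ge\lambda\bigr)\le(2\kappa/\lambda)^r.$$
\end{lemma}

\begin{proof}
Take independent copies $\omega_1,\dots,\omega_r$ of $\omega$. Let $\mathcal E$ be the event that the $\psi(\omega_i)$ are linearly independent modulo $2$ and that $T\psi(\omega_i)\in S_{\omega_i}$ for all $i$. Vectors that are independent modulo $2$ have an odd $r$ by $r$ minor, so their images under $T$ are independent and uniform in $G$. Thus $\Prob(\mathcal E)\le\kappa^r$. On the other hand, fix any $T$ with $\Prob_\omega(T\psi(\omega)\in S_\omega)\ge\lambda$. Exposing the $\omega_i$ in turn gives $\Prob(\mathcal E\mid T)\ge(\lambda/2)^r$.
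\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}

We decouple the polynomial by repeated use of the Cauchy--Schwarz inequality. This is the exponential sum form, going back to Weyl, of the decoupling that Costello, Tao and Vu \cite{CTV} used for the polynomial Littlewood--Offord problem.

Put $m=2^k$. Choose $h$ disjoint blocks of $s=\lfloor n/h\rfloor$ variables, where the constant $h$ is so large that $\binom hds^d\ge(1-\beta/2)N$.

Fix $d$ of the blocks, with variables $x_1,\dots,x_d\in\{0,1\}^s$, and let $z$ denote all other variables. The monomials of $q$ with one variable from each of these blocks add up to
$$T(x_1\otimes\dots\otimes x_{d-1})\cdot x_d,$$
where $T:\Z^{s^{d-1}}\to R_k^s$ is a uniformly random homomorphism. Different choices of $d$ blocks involve disjoint sets of coefficients, so they give independent maps $T$.

Let $x_i^0,x_i^1$ be independent copies of $x_i$. Applying Cauchy--Schwarz once for each $i<d$, we obtain
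$$|b(q)|^{2^{d-1}}\le\E\,\chi\Bigl(\frac1m\sum_{\epsilon\in\{0,1\}^{d-1}}(-1)^{\epsilon_1+\dots+\epsilon_{d-1}}q(x_1^{\epsilon_1},\dots,x_{d-1}^{\epsilon_{d-1}},x_d,z)\Bigr).$$
The alternating sum removes every monomial that misses one of the first $d-1$ blocks. As $q$ has degree at most $d$, what remains is $(Ty)\cdot x_d$ plus terms not involving $x_d$, where
$$y=(x_1^0-x_1^1)\otimes\dots\otimes(x_{d-1}^0-x_{d-1}^1).$$
For $u\in R_k^s$ write $Q(u)=\sum_{i=1}^s\|u_i/m\|^2$. Averaging over $x_d$ and using $|\cos\pi v|\le e^{-2\|v\|^2}$ gives
$$|b(q)|^{2^{d-1}}\le\E_y\,e^{-2Q(Ty)}.$$

Let $\sigma>0$ be a small constant and set $\gamma=\sigma/2^d$. If $|b(q)|\ge e^{-\gamma n}$, then for every choice of $d$ blocks
\begin{equation}\label{eq:resonant}
\Prob_y(Q(Ty)\le\sigma n)\ge e^{-\sigma n/2}-e^{-2\sigma n}\ge e^{-\sigma n}.
\end{equation}

We bound the probability of \eqref{eq:resonant} by Lemma \ref{lem:sampling}, with $\lambda=e^{-\sigma n}$ and $r=\lceil(1-\beta/2)s^{d-1}\rceil$. The factors of $y$ are independent and uniform modulo $2$. A subspace of dimension less than $r$ is annihilated by a space of $(d-1)$-linear forms of dimension at least $\beta s^{d-1}/2$. By Lemma \ref{lem:rank}(i), it contains $y\bmod2$ with probability at most $e^{-cn}$, where $c$ does not depend on $\sigma$. The hypothesis of Lemma \ref{lem:sampling} thus holds for small $\sigma$.

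Define $\tau$ by $\sqrt{\pi/\tau}=\beta/2$. Comparison with a Gaussian integral shows that the mean of $e^{-\tau\|v/m\|^2}$ over $v\in R_k$ is at most $1/m+\beta/2$. So the set $\{u:Q(u)\le\sigma n\}$ has density at most $\kappa=e^{\tau\sigma n}(1/m+\beta/2)^s$. Choose $\sigma$ so small that also $2e^{(\tau+1)\sigma n}\le(1+\beta/2)^s$. Then \eqref{eq:resonant} has probability at most
$$(2\kappa/\lambda)^r\le(1/m+\beta)^{sr}.$$
We multiply over the $\binom hd$ choices of blocks. Since $\binom hdsr\ge(1-\beta)N$, the theorem follows. None of the constants depends on $k$. \qed

\subsection{Proof of Theorem \ref{thm:high}}

Put $m=2^k$ and $n'=\lfloor\delta n/4\rfloor$. Split the variables as $x=(u,v,w)$, where $v$ and $w$ have $n'$ coordinates each. The three groups will provide, in turn, a crude pointwise bound, a strong mean square bound, and the required bound at zero.

Let $N'=\sum_{i\le d}\binom{n'}i\ge cN$. Choose a constant $0<\beta<1/4$ with $(2\beta)^{N'/2}\le(\alpha/2)^N$, and choose $k_*$ with $2^{-k_*}\le\beta$. Let $\gamma$ be given by Theorem \ref{thm:bias}. Put $K=e^{\varepsilon n}$ and $\eta=K^{-2}$, where the constant $\varepsilon>0$ is so small that
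$$\eta^2/2\ge e^{-\gamma n'}\qquad\text{and}\qquad4K\le2^{n'/2}.$$

\emph{Step 1.} We claim that, except with probability $e^{-cnN}$,
\begin{equation}\label{eq:step1}
\Prob_u(q(u,v,w)=z)\le K/m\qquad\text{for all }v,w\text{ and all }z\in R_k.
\end{equation}
For fixed $v,w$, the polynomial $q(\cdot,v,w)$ is uniformly random. Apply Lemma \ref{lem:sampling} with $\psi(u)$ the vector of monomials in $u$, and with $S_u=\{z\}$, $\kappa=1/m$ and $\lambda=K/m$. By Lemma \ref{lem:rank}(ii), there is $r\ge cN$ such that a subspace of dimension less than $r$ contains $\psi(u)\bmod 2$ for at most $2^{\delta n/2}$ values of $u$. These values have probability at most $2^{-(1-\delta)n}\le1/m\le\lambda/2$. So each triple $(v,w,z)$ fails with probability at most $(2/K)^r$. There are at most $4^n$ triples, which proves the claim.

\emph{Step 2.} Call $\theta\in R_k$ \emph{high} if its additive order exceeds $2^j$. We claim that, except with probability $e^{O(n)}(\alpha/2)^N$,
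\begin{equation}\label{eq:step2}
|\E_{u,v}\chi(\theta q/m)|^2\le\eta^2\,\E_v|\E_u\chi(\theta q/m)|^2\qquad\text{for all }w\text{ and all high }\theta.
\end{equation}
Fix $w$ and $\theta$. Write $q(u,v,w)=q'(u,v)+g(v)$, where $q'$ consists of the monomials involving $u$, and condition on $q'$. Then $g$ is a uniformly random polynomial in $n'$ variables. Put $f(v)=\E_u\chi(\theta q'(u,v)/m)$ and $\|f\|_2^2=\E_v|f(v)|^2$. The inequality in \eqref{eq:step2} fails exactly when
$$|\E_vf(v)\chi(\theta g(v)/m)|>\eta\|f\|_2,$$
and we call such $g$ bad.

Take a maximal family $g^{(1)},\dots,g^{(H)}$ of bad polynomials satisfying $|b(\theta(g^{(i)}-g^{(i')}))|<\eta^2/2$ for $i\ne i'$. For suitable complex numbers $\zeta_i$ of modulus one, Cauchy--Schwarz gives
$$(H\eta)^2\le\E_v\Bigl|\sum_i\zeta_i\chi(\theta g^{(i)}(v)/m)\Bigr|^2\le H+H^2\eta^2/2 .$$
Hence $H\le2\eta^{-2}$. By maximality, every bad $g$ satisfies $|b(\theta(g-g^{(i)}))|\ge e^{-\gamma n'}$ for some $i$.

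If $\theta$ has order $2^{k'}$, then $b(\theta(g-g^{(i)}))$ is distributed as $b(g')$ for a uniform polynomial $g'$ over $R_{k'}$. Since $k'>k_*$, Theorem \ref{thm:bias} shows that $g$ is bad with probability at most $2\eta^{-2}(2\beta)^{N'/2}$. A union bound over $w$ and $\theta$ proves the claim.

\emph{Step 3.} Now write $q=q''+g(w)$, where $g$ consists of the monomials involving only $w$, including the constant term. Properties \eqref{eq:step1} and \eqref{eq:step2} hold for $q$ if and only if they hold for $q''$. Condition on a value of $q''$ that has both, and define
\begin{align*}
F_w(z)&=m\,\Prob_{u,v}(q''=z)-2^j\,\Prob_{u,v}(q''\equiv z\bmod2^j)\\
&=\sum_{\theta\text{ high}}\E_{u,v}\chi(\theta(q''-z)/m).
\end{align*}
By \eqref{eq:step1}, $F_w(z)\le K$. For $z$ uniform in $R_k$, Parseval's identity, \eqref{eq:step2} and \eqref{eq:step1} give
$$\E_zF_w(z)^2\le\eta^2\,\E_v\Bigl(m\sum_{z\in R_k}\Prob_u(q''=z)^2\Bigr)\le\eta^2K=K^{-3}.$$
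So the set $S_w=\{z:F_w(-z)>1/2\}$ has density at most $\kappa=4K^{-3}$.

We have $D(q)-D(q_j)=\E_wF_w(-g(w))$. If this exceeds $1$, then
$$\Prob_w(g(w)\in S_w)\ge\lambda:=1/(2K).$$
Since $2^{-n'/2}\le\lambda/2$, Lemma \ref{lem:rank}(ii) allows us to apply Lemma \ref{lem:sampling} to the uniform polynomial $g$ with some $r\ge cN$. The conditional probability that $D(q)-D(q_j)>1$ is therefore at most $(16K^{-2})^r\le e^{-cnN}$.

The three failure probabilities add up to at most $\alpha^N$, because $n=o(N)$. \qed

\section{Proof of Lemmas \ref{lem:zeros} and \ref{lem:support}}\label{sec:lemmas}

Fix $0<\delta<1/2$. Choose $0<\beta<1/2$ so small that
\begin{equation}\label{eq:beta}
64^\beta(1+64\beta)(1-2^{-d})<1,\qquad(\beta+1/128)^{1-\beta}\le1/12.
\end{equation}
Let $\gamma$ be given by Theorem \ref{thm:bias}; we may assume $\gamma<1/2$. Set
$$k_1=\lfloor\gamma n/2\rfloor,\qquad k_2=\lfloor(1-\delta/2)n\rfloor,\qquad\xi=e^{-\gamma n/2}.$$
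Then $k_1<k_2$ and $2^{k_1}e^{-\gamma n}\le\xi$.

\begin{definition}
Let $1\le k\le k_2$. A polynomial $q\in\cP_k$ is \emph{primitive} if it has an odd coefficient. A primitive $q$ is \emph{exceptional} if either
\begin{itemize}
\item $k\le k_1$ and $|b(\theta q)|\ge e^{-\gamma n}$ for some odd $\theta$, or
\item $k>k_1$ and $D(q)>D(q_{k_1})+1$.
\end{itemize}
A primitive $q$ is \emph{tame} if none of $q_1,\dots,q_k$ is exceptional, and \emph{wild} otherwise. We regard $q_0$ as tame. Let $\mathcal W_k$ be the set of exceptional $q\in\cP_k$ for which $q_{k-1}$ is tame.
\end{definition}

By \eqref{eq:fourier}, a tame $q\in\cP_k$ satisfies
\begin{equation}\label{eq:tame}
D(q)\le1+\xi\quad\text{if }k\le k_1,\qquad D(q)\le3\quad\text{if }k\le k_2.
\end{equation}
Theorem \ref{thm:bias}, with a union bound over $\theta$, and Theorem \ref{thm:high}, with parameters $\delta/2$ and $\alpha=1/12$, give
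\begin{equation}\label{eq:count}
2^{-kN}|\mathcal W_k|\le\begin{cases}2^k(\beta+2^{-k})^{(1-\beta)N}&\text{if }k\le k_1,\\ 12^{-N}&\text{if }k_1<k\le k_2.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
Let $\mathcal B$ be the event that some wild polynomial vanishes at $X_1,\dots,X_L$. Passing to the first exceptional reduction of that polynomial, we see that
$$\Prob(\mathcal B)\le\sum_{k=1}^{k_2}\sum_{q\in\mathcal W_k}\rho(q)^L.$$

Suppose that $k\le6$. Then $|\mathcal W_k|\le64\,(64^\beta(1+64\beta))^N$ by \eqref{eq:count}. A primitive $q$ is non-zero modulo $2$, so $\rho(q)\le1-2^{-d}$ by Lemma \ref{lem:rank}(i). By \eqref{eq:beta}, and since $t=o(N)$, the inner sum is at most $e^{-cN}$.

Suppose that $k\ge7$, and put $m=2^k$. Then $|\mathcal W_k|\le m(m/12)^N$ by \eqref{eq:count} and \eqref{eq:beta}. For $q\in\mathcal W_k$ the reduction $q_{k-1}$ is tame, so $\rho(q)\le\rho(q_{k-1})\le6/m$. The inner sum is at most
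$$m(m/12)^N(6/m)^{N-t}\le2^{n(t+1)-N}\le e^{-cN}.$$
We conclude that
\begin{equation}\label{eq:B}
\Prob(\mathcal B)\le e^{-cN}.
\end{equation}

Assume that $\mathcal B$ does not occur, and let $Z\subseteq\{0,1\}^n$ be the zero set of a polynomial as in the lemma. Vanishing on $Z$ is a system of linear equations with integer coefficients. Hence some multilinear integer polynomial of degree at most $d$ with an odd coefficient vanishes on $Z$. Its reduction modulo $2^{k_2}$ is tame, and \eqref{eq:tame} gives $|Z|\le3\cdot2^{n-k_2}\le2^{\delta n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:support}]
We keep the definitions above, with $\delta=1/4$. A real linear relation among the rows yields an integer relation among the same rows with at least one odd coefficient. We treat relations with few odd coefficients modulo $2$, as in \cite{FKS}. For the others we compute a first moment over a finite ring, in the manner of Wood \cite{Wood}. Put $s_0=\lceil\sqrt n\rceil$.

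\emph{Fewer than $s_0$ odd coefficients.} Let $I$ be the set of indices of the odd coefficients, and let $s=|I|$. Then $\sum_{i\in I}\phi(X_i)\equiv0\pmod2$. The constant monomial shows that $s$ is even. As the points are distinct, $s\ge4$.

Form the $s$ by $n$ matrix over $\F_2$ with rows $X_i$, $i\in I$. The monomials of degrees one and two show that its columns are orthogonal to themselves and to each other. So they all lie in a subspace of $\F_2^s$ of dimension $s/2$, and there are at most $2^{s^2}$ such subspaces. This case has probability at most
$$\sum_{\substack{4\le s<s_0\\ s\text{ even}}}N^s2^{s^2-sn/2}=O(N^44^{-n}).$$

\emph{An estimate for wild polynomials.} Choose $m=2^{k_0}$ with $N^2\le m<2N^2$; note that $k_0\le k_1$. We claim that
\begin{equation}\label{eq:wild}
2^{-jN}\sum_{q\in\cP_j\text{ wild}}D(q)^L\le\sum_{q\in\cP_j\text{ wild}}\rho(q)^L\le e^{-cN}\qquad(1\le j\le k_0).
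\end{equation}
The first inequality is immediate. Let $N-J$ be the rank of $\phi(X_1),\dots,\phi(X_L)$ over $\F_2$. At most $2^{jJ}\le m^J$ polynomials in $\cP_j$ vanish at $X_1,\dots,X_L$. The middle sum is the expected number of wild ones, so it is at most
$$\E(m^J\mathbf 1_{\mathcal B})\le(\E\,m^{2J})^{1/2}\,\Prob(\mathcal B)^{1/2}.$$

Let $i\ge i_0:=\lceil n^{d-1/2}\rceil$. If $J\ge i$, then at least $i-t\ge i/2$ of the $L$ vectors lie in the $\F_2$-span of their predecessors, and each such span has codimension at least $i$. By Lemma \ref{lem:rank}(i), a new vector lies in a given subspace of this codimension with probability at most $e^{-c\sqrt n}$. Therefore $\Prob(J\ge i)\le(Ne^{-c\sqrt n})^{i/2}$. It follows that $\E\,m^{2J}\le m^{2i_0}+1=e^{o(N)}$. Together with \eqref{eq:B}, this proves \eqref{eq:wild}.

\emph{At least $s_0$ odd coefficients.} Let $Y$ be the number of $\theta\in R_{k_0}^L$ that have at least $s_0$ odd entries and satisfy $\sum_{i\le L}\theta_i\phi(X_i)=0$ in $R_{k_0}^N$. For $q\in\cP_j$ define
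$$b_0(q)=\sum_{\theta\in R_j\text{ even}}b(\theta q),\qquad b_1(q)=\sum_{\theta\in R_j\text{ odd}}b(\theta q),$$
$$\Phi(q)=\sum_{s=s_0}^L\binom Lsb_1(q)^sb_0(q)^{L-s}.$$
By orthogonality of characters and independence of the points,
$$\E Y=m^{-N}\sum_{q\in\cP_{k_0}}\Phi(q).$$
The zero polynomial contributes at most $m^{L-N}=m^{-t}$. Every other element of $\cP_{k_0}$ is uniquely of the form $2^{k_0-j}q$, with $1\le j\le k_0$ and $q\in\cP_j$ primitive. Moreover $\Phi(2^{k_0-j}q)=2^{(k_0-j)L}\Phi(q)$. Hence
\begin{equation}\label{eq:EY}
\E Y\le m^{-t}+\sum_{j=1}^{k_0}2^{-jN}\sum_{q\in\cP_j\text{ primitive}}|\Phi(q)|.
\end{equation}

By \eqref{eq:fourier}, $b_0(q)=D(q_{j-1})$ and $b_0(q)+b_1(q)=D(q)$. Since $0\le D(q)\le2D(q_{j-1})$, we have $|b_1(q)|\le b_0(q)$.

If $q$ is tame, then $|b_1(q)|\le\xi$ and $b_0(q)\le1+\xi$, so
$$|\Phi(q)|\le(1+\xi)^N\sum_{s\ge s_0}(N\xi)^s\le e^{-cn^{3/2}}.$$

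If $q$ is wild, we subtract the terms with $s<s_0$ from the full binomial expansion and get
$$|\Phi(q)|\le D(q)^L+N^{s_0}D(q_{j-1})^L,\qquad\text{where }N^{s_0}=e^{o(N)}.$$
By \eqref{eq:wild}, the first term contributes at most $e^{-cN}$ to \eqref{eq:EY}. The same is true of the second term, summed over those $q$ for which $q_{j-1}$ is wild: each $q_{j-1}$ has $2^N$ lifts, and \eqref{eq:wild} applies at level $j-1$. The remaining wild $q$ belong to $\mathcal W_j$. For them $D(q_{j-1})^L\le(1+\xi)^N\le2$, while $2^{-jN}|\mathcal W_j|\le e^{-cN}$ by \eqref{eq:count}.

Altogether $\E Y\le m^{-t}+e^{-cn^{3/2}}$. There are at most $N^t$ ways to choose $L$ of the $N$ points. By \eqref{eq:t}, the present case has probability at most
$$N^{-t}+N8^ne^{-cn^{3/2}}=O(8^{-n}).$$
Adding the two cases proves the lemma.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Fewer points}

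Odlyzko \cite{Odl} showed that the span of $(1-o(1))n$ random sign vectors typically contains no sign vectors other than these and their negatives; see Xie \cite{Xie} for recent sharp results. In fixed degree $d$, the theorem of Baldi and Vershynin \cite{BV} allows $(1-C/\log n)N$ points for a constant $C=C(d)$. We can allow $N-2$.

\begin{theorem}\label{thm:span}
Fix $d\ge2$ and put $\varepsilon_n=n^{2-d}/\log n$.
\begin{enumerate}
\item[(i)] Uniformly for $r\le N-1$, the points $X_1,\dots,X_r$ are dependent with probability $\bigl(\binom r2+O(\varepsilon_n)\bigr)2^{-n}$.
\item[(ii)] Uniformly for $r\le N-2$, with probability $1-O(\varepsilon_n)$ the span of $\phi(X_1),\dots,\phi(X_r)$ contains $\phi(x)$ for no other point $x$ of the cube.
\end{enumerate}
\end{theorem}

\begin{proof}
A tuple of $r\le N-1$ distinct points extends to $N-1$ distinct points with conditional probability $1-o(1)$. So $p_r\le2p_{N-1}=O(\varepsilon_n2^{-n})$ by \eqref{eq:final}, which gives (i). For (ii), the expected number of further points in the span, counted on the event that $X_1,\dots,X_r$ are distinct, is at most $2^np_{r+1}=O(\varepsilon_n)$. The points fail to be distinct with probability at most $N^22^{-n}$.
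\end{proof}

\subsection{More points and higher corank}

\begin{theorem}
For fixed $d\ge2$, $k\ge1$ and $\ell\ge0$, the points $X_1,\dots,X_{N+\ell}$ have rank at most $N-k$ with probability $2^{-(k+\ell)n+o(n)}$.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:corank}, since $\delta$ is arbitrary. The lower bound is the probability that the first $k+\ell+1$ points coincide.
\end{proof}

\subsection{Symmetric tensors}

Let $y$ be uniform in $\{-1,1\}^{n+1}$. Replacing $y$ by $-y$ changes $y^{\otimes d}$ at most by a sign, so we may normalize the last coordinate to be $1$. The entries of $y^{\otimes d}$ are then, with repetitions, the multilinear monomials of degree at most $d$ in the other $n$ coordinates. Thus the possible values of $y^{\otimes d}$ span a space of dimension $N$. By Theorem \ref{thm:main}, $N$ independent copies of $y^{\otimes d}$ fail to be a basis of this space with probability $\bigl(\binom N2+O(n)\bigr)2^{-n}$.

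\section{Open questions}\label{sec:open}

By \eqref{eq:final}, the hypersurface of degree $d$ through $N-1$ random points of rank $N-1$ contains $O(n)$ further points of the cube on average. We expect that it usually contains none, so that Theorem \ref{thm:span}(ii) extends to $r=N-1$ with failure probability $o(1)$. This would follow from a smaller error term in Theorem \ref{thm:main}.

\begin{conjecture}
For fixed $d\ge2$, the matrix $V_n$ is singular with probability $\bigl(\binom N2+o(1)\bigr)2^{-n}$.
\end{conjecture}

An improvement of Lemma \ref{lem:triples} alone cannot prove this. A subgroup of order $M$ of a real elliptic curve has at most three points on any line, yet it has about $M^2$ ordered collinear triples.

\begin{question}
How fast can $d$ grow with $n$ while the singularity probability remains $(1+o(1))\binom N22^{-n}$?
\end{question}

Both the decoupling step and Lemma \ref{lem:rank}(ii) lose factors exponential in $d$, so large degrees appear to need a different treatment.

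\end{document}
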